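\documentclass[12pt, onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath, amssymb, amsthm, mathtools, mathrsfs}
\usepackage{enumerate}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\AIFV}{\mathrm{AIFV}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\suff}{\mathrm{suff}}
\newcommand{\by}[2]{\overset{(\mathrm{#1})}{#2}}

\begin{document}

\title{A Short Proof of the Optimality of AIFV Codes\\ among $2$-bit Delay Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
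\maketitle

\begin{abstract}
Hashimoto and Iwata proved that no binary source code with finitely many code tables and at most $2$ bits of decoding delay has a smaller average codeword length than the best AIFV (almost instantaneous fixed-to-variable length) code.
We give a short, self-contained proof of their theorem.
First, we show that the minimum costs of AIFV code trees satisfy a subadditivity inequality.
A single induction then turns this inequality into a lower bound for every code table, and one AIFV code attains the average of these bounds.
The lower bound also holds for encoders with infinitely many code tables.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

With one code table, no uniquely decodable code is shorter on average than a Huffman code \cite{Huffman, McMillan}.
The AIFV codes of Yamamoto, Tsuchihashi, and Honda \cite{YTH} can do better, because they switch between two code tables and let the decoder look $2$ bits ahead.
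It is natural to ask whether more tables give a further gain at the same delay.

Hashimoto and Iwata studied this question in their model of \emph{$k$-bit delay decodable code-tuples} \cite{HI-1bit, HI-prop}.
They showed that Huffman codes are optimal for $k = 1$ \cite{HI-1bit} and that AIFV codes are optimal for $k = 2$, first among codes with two tables \cite{HI-two} and then among codes with any finite number of tables \cite{HI-main}.
The proof in \cite{HI-main} starts from an optimal code and moves it through four intermediate classes, using three operations that rewrite codewords.
It takes more than thirty lemmas and relies on the main theorems of \cite{HI-prop} and a normal form from \cite{HI-1bit}.
Their later paper \cite{HI-red} reduces the number of tables for general $k$ by exploiting symmetries of the binary tree, and it refers to \cite{HI-two, HI-main} for the optimality of AIFV codes.
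We know of no other route to the theorem.

This paper proves the theorem of \cite{HI-main} with five short lemmas and without transforming the given code.
To each code table we attach one number, namely how many of the four strings $00, 01, 10, 11$ can begin its output.
We bound the cost of the table from below in terms of this number, and we exhibit an AIFV code that meets the bound.
The only outside facts used are the intermediate value theorem and the existence of a stationary distribution of a finite Markov chain.

Several ingredients come from earlier work.
Charging a penalty for each move to the second table is the basis of the algorithms that construct optimal AIFV codes \cite{YTH, IY}.
Golin and Harb \cite{GH} described the right penalty as the crossing point of two lower envelopes and located it in $[0, 1]$; Lemmas \ref{lem:subadd} (i) and \ref{lem:theta} below are a version of their argument.
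The description of decodability by disjoint sets of sequences (Lemma \ref{lem:code-packing}) corresponds to the modes and intervals of Sugiura, Kamamoto, and Moriya \cite{SKM}.
The final averaging step is the usual verification argument for average-cost Markov decision processes \cite[Chapter 8]{Puterman}.
What this paper adds is the subadditivity in Lemma \ref{lem:subadd} (ii) and the induction in Lemma \ref{lem:packing}, which extend the lower bound from AIFV code trees to arbitrary code tables.

The remaining sections have the following roles.
\begin{itemize}
\item Section \ref{sec:preliminary} recalls the model.
\item Section \ref{sec:optimality} states and proves the theorem.
\item Section \ref{sec:conclusion} summarizes the argument.
\end{itemize}
One routine verification is deferred to Appendix \ref{app:trees}, and Appendix \ref{app:notation} collects the notation.

\section{Preliminaries}
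\label{sec:preliminary}

The definitions in this section are those of \cite{HI-main}.
Let $\cC \coloneqq \{0, 1\}$.
For a set $\cA$, the symbols $\cA^k$, $\cA^{\ast}$, $\cA^{+}$, and $\cA^{\infty}$ stand for the sequences over $\cA$ of length $k$, of finite length, of finite positive length, and of infinite length, respectively.
The empty sequence is $\lambda$, the length of $\pmb{x}$ is $|\pmb{x}|$, and $\suff(\pmb{x})$ is $\pmb{x}$ without its first letter $x_1$.
We write $\pmb{x} \preceq \pmb{y}$ (resp.\ $\pmb{x} \prec \pmb{y}$) when $\pmb{x}$ is a prefix (resp.\ a proper prefix) of $\pmb{y}$.
Juxtaposition denotes concatenation, also for sets.
For example, $\pmb{w}\cP\cC^{\infty}$ consists of the infinite sequences that begin with $\pmb{w}\pmb{c}$ for some $\pmb{c} \in \cP$.

The source is i.i.d.\ over a finite alphabet $\cS$ with $|\cS| \geq 2$, and each $s \in \cS$ has a fixed probability $\mu(s) > 0$.
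For $\cA \subseteq \cS$, put $\mu(\cA) \coloneqq \sum_{s \in \cA} \mu(s)$.

\subsection{Code-tuples}

\begin{definition}
A \emph{code-tuple} $F(f, \tau)$ consists of an index set $[F] = \{0, 1, \ldots, m-1\}$, where $m \geq 1$, and mappings $f_i : \cS \to \cC^{\ast}$ and $\tau_i : \cS \to [F]$ for $i \in [F]$.
The mappings $f^{\ast}_i : \cS^{\ast} \to \cC^{\ast}$ are given by $f^{\ast}_i(\lambda) \coloneqq \lambda$ and
\begin{equation}
\label{eq:fstar}
f^{\ast}_i(s\pmb{x}) \coloneqq f_i(s) f^{\ast}_{\tau_i(s)}(\pmb{x}) \qquad (s \in \cS,\ \pmb{x} \in \cS^{\ast}).
\end{equation}
\end{definition}

Thus an encoder at table $i$ that reads $s$ outputs the codeword $f_i(s)$ and moves to table $\tau_i(s)$.

\subsection{$2$-bit Delay Decodable Code-tuples}

For $k \geq 0$, $i \in [F]$, and $\pmb{b} \in \cC^{\ast}$, let
\begin{align}
\cP^k_{F, i} &\coloneqq \{\pmb{c} \in \cC^k : f^{\ast}_i(\pmb{x}) \succeq \pmb{c} \text{ for some } \pmb{x} \in \cS^{+}\},\\
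\bar{\cP}^k_{F, i}(\pmb{b}) &\coloneqq \{\pmb{c} \in \cC^k : f^{\ast}_i(\pmb{x}) \succeq \pmb{b}\pmb{c} \text{ and } f_i(x_1) \succ \pmb{b} \text{ for some } \pmb{x} \in \cS^{+}\}.
\end{align}

\begin{definition}
\label{def:dec}
A code-tuple $F(f, \tau)$ is \emph{$2$-bit delay decodable} if (i) and (ii) below hold for all $i \in [F]$ and $s, s' \in \cS$.
\begin{enumerate}[(i)]
\item $\cP^2_{F, \tau_i(s)} \cap \bar{\cP}^2_{F, i}(f_i(s)) = \emptyset$.
\item $\cP^2_{F, \tau_i(s)} \cap \cP^2_{F, \tau_i(s')} = \emptyset$ whenever $s \neq s'$ and $f_i(s) = f_i(s')$.
\end{enumerate}
It is \emph{extendable} if $\cP^1_{F, i} \neq \emptyset$ for all $i \in [F]$.
\end{definition}

\subsection{Average Codeword Length}

\begin{definition}
For a code-tuple $F(f, \tau)$ and $i, j \in [F]$, let
\begin{equation}
L_i(F) \coloneqq \sum_{s \in \cS} \mu(s) |f_i(s)|, \qquad Q_{i, j}(F) \coloneqq \mu(\{s \in \cS : \tau_i(s) = j\}).
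\end{equation}
We call $F$ \emph{regular} if the system
\begin{equation}
\label{eq:stationary}
\sum_{i \in [F]} \pi_i Q_{i, j}(F) = \pi_j \quad (j \in [F]), \qquad \sum_{i \in [F]} \pi_i = 1
\end{equation}
has exactly one solution.
In that case the \emph{average codeword length} of $F$ is $L(F) \coloneqq \sum_{i \in [F]} \pi_i L_i(F)$.
\end{definition}

Every finite Markov chain has a stationary probability distribution.
Hence, for regular $F$, the solution of (\ref{eq:stationary}) satisfies $\pi_i \geq 0$ for all $i$.

\section{The Optimality of AIFV Codes}
\label{sec:optimality}

\begin{definition}
$\sF_0$ is the class of regular, extendable, $2$-bit delay decodable code-tuples, and $\sF_{\opt}$ is the class of all $F \in \sF_0$ such that $L(F) \leq L(F')$ for every $F' \in \sF_0$.
\end{definition}

A \emph{node} of $f_i$ is a prefix of one of its codewords, and a \emph{child} of a node $\pmb{b}$ is a node of the form $\pmb{b}0$ or $\pmb{b}1$.
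Observe that $c \in \bar{\cP}^1_{F, i}(\pmb{b})$ if and only if $\pmb{b}c$ is a node of $f_i$, and that $\bar{\cP}^0_{F, i}(\pmb{b}) \neq \emptyset$ if and only if $\pmb{b}$ is a node with a child.
Under this translation, the next definition is \cite[Definition 13]{HI-main}, condition by condition.

\begin{definition}
\label{def:aifv}
$\sF_{\AIFV}$ is the class of code-tuples $F(f, \tau)$ with $[F] = \{0, 1\}$ that satisfy (i)--(vii) below for all $i \in [F]$ and $s \in \cS$.
\begin{enumerate}[(i)]
\item $f_i$ is injective.
\item Neither $f_i(s)1$ nor $f_i(s)01$ is a node of $f_i$.
\item $f_i(s)0$ is not a codeword of $f_i$.
\item $\tau_i(s) = 1$ if the node $f_i(s)$ has a child, and $\tau_i(s) = 0$ otherwise.
\item Neither $\lambda$ nor $0$ is a codeword of $f_1$.
\item $00$ is not a node of $f_1$.
\item A node of $f_i$ with exactly one child is a codeword of $f_i$ followed by at most one bit, unless $i = 1$ and the node is $0$.
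\end{enumerate}
\end{definition}

Our goal is the main theorem of \cite{HI-main}.

\begin{theorem}
\label{thm:main}
$\sF_{\opt} \cap \sF_{\AIFV} \neq \emptyset$.
\end{theorem}

Subsection \ref{subsec:trees} generates AIFV code trees recursively.
Subsection \ref{subsec:D} shows that their minimum costs are subadditive.
Subsection \ref{subsec:packing} deduces that these costs bound every code table from below, and Subsection \ref{subsec:proof} completes the proof.

\subsection{The Classes $\sT_0$ and $\sT_1$}
\label{subsec:trees}

A \emph{tree} on a non-empty set $\cA \subseteq \cS$ is a pair $T = (g, t)$ of mappings $g : \cA \to \cC^{\ast}$ and $t : \cA \to \{0, 1\}$.
We use three pieces of notation.
\begin{itemize}
\item $\langle s, j \rangle$ is the tree on $\{s\}$ with $g(s) = \lambda$ and $t(s) = j$.
\item $\pmb{b}T$ is the tree $T$ with $\pmb{b}$ prepended to every codeword.
\item $U \cup V$ is the union of two trees on disjoint sets.
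\end{itemize}

\begin{definition}
\label{def:trees}
For $\cA = \{s\}$, let $\sT_0(\cA) \coloneqq \{\langle s, 0 \rangle\}$ and $\sT_1(\cA) \coloneqq \{\langle s, 1 \rangle\}$.
For $|\cA| \geq 2$, the sets are defined recursively.
\begin{itemize}
\item $\sT_0(\cA)$ consists of the trees $0U \cup 1V$ and $00U \cup \langle s, 1 \rangle$.
\item $\sT_1(\cA)$ consists of the trees $01U \cup 1V$.
\end{itemize}
Here $U \in \sT_0(\cB)$ and $V \in \sT_0(\cA \setminus \cB)$ with $\emptyset \neq \cB \subsetneq \cA$, and $\cA \setminus \cB = \{s\}$ in the form $00U \cup \langle s, 1 \rangle$.
\end{definition}

All these sets are finite and non-empty.
The following lemma is checked in Appendix \ref{app:trees}.

\begin{lemma}
\label{lem:trees}
If $(f_0, \tau_0) \in \sT_0(\cS)$ and $(f_1, \tau_1) \in \sT_1(\cS)$, then $F(f, \tau) \in \sF_{\AIFV} \cap \sF_0$.
\end{lemma}

\subsection{The Functions $D_p$}
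\label{subsec:D}

Let $\theta \in [0, 1]$ be a parameter, to be fixed in Lemma \ref{lem:theta}.
The \emph{cost} of a tree $T = (g, t)$ on $\cA$ is
\begin{equation}
\cost(T) \coloneqq \sum_{s \in \cA} \mu(s) \big(|g(s)| + \theta\, t(s)\big).
\end{equation}
Clearly $\cost(\pmb{b}T) = \cost(T) + |\pmb{b}| \mu(\cA)$ and $\cost(U \cup V) = \cost(U) + \cost(V)$.

\begin{definition}
For non-empty $\cA \subseteq \cS$, let
\begin{align}
D_4(\cA) &\coloneqq \min_{T \in \sT_0(\cA)} \cost(T), & D_3(\cA) &\coloneqq \min_{T \in \sT_1(\cA)} \cost(T),\\
D_2(\cA) &\coloneqq D_4(\cA) + \mu(\cA), & D_1(\cA) &\coloneqq D_4(\cA) + 2\mu(\cA),
\end{align}
and $D_0(\cA) \coloneqq \infty$.
Also, let $D_p(\emptyset) \coloneqq 0$ for $p = 0, 1, 2, 3, 4$, and put
\begin{equation}
(h_1, h_2, h_3, h_4) \coloneqq (2, 1, \theta, 0).
\end{equation}
\end{definition}

One may think of $D_p(\cA)$ as the cost of encoding $\cA$ when only $p$ of the four $2$-bit prefixes are available.
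The definitions give
\begin{align}
D_p(\{s\}) &= \mu(s) h_p && (p = 1, 2, 3, 4), \label{eq:single}\\
D_p(\cA) &= D_{2p}(\cA) + \mu(\cA) && (p = 0, 1, 2). \label{eq:double}
\end{align}

\begin{lemma}
\label{lem:subadd}
For any disjoint $\cA, \cB \subseteq \cS$, statements (i) and (ii) below hold.
\begin{enumerate}[(i)]
\item $D_4(\cA) \leq D_3(\cA) \leq D_2(\cA) \leq D_1(\cA) \leq D_0(\cA)$.
\item $D_{p+q}(\cA \cup \cB) \leq D_p(\cA) + D_q(\cB)$ for all integers $p, q \geq 0$ with $p + q \leq 4$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:subadd}]
(Proof of (i)):
The last two inequalities are immediate.
For $|\cA| \leq 1$, so are the first two, by (\ref{eq:single}) and $0 \leq \theta \leq 1$.
Let $|\cA| \geq 2$.
Replacing $01U \cup 1V$ by $0U \cup 1V$ lowers the cost, so $D_4(\cA) \leq D_3(\cA)$.
In the other direction, each $T \in \sT_0(\cA)$ yields a tree of $\sT_1(\cA)$ with cost at most $\cost(T) + \mu(\cA)$:
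replace $0U \cup 1V$ by $01U \cup 1V$, and replace $00U \cup \langle s, 1 \rangle$ by $01U \cup 1\langle s, 0 \rangle$.
Indeed, no codeword grows by more than one bit and no value of $t$ increases.
Hence $D_3(\cA) \leq D_2(\cA)$.

(Proof of (ii)):
If $\cA$ or $\cB$ is empty, the claim follows from (i).
Suppose that both are non-empty.
The right-hand side is infinite if $p = 0$ or $q = 0$, so by symmetry we may assume $1 \leq p \leq q$.
Take $U \in \sT_0(\cA)$, $V \in \sT_0(\cB)$, and $W \in \sT_1(\cB)$ of minimum cost.
\begin{itemize}
\item The case $(p, q) = (2, 2)$: We have $D_4(\cA \cup \cB) \leq \cost(0U \cup 1V) = D_2(\cA) + D_2(\cB)$.
\item The case $(p, q) = (1, 1)$: Add $\mu(\cA) + \mu(\cB)$ to both ends of the previous inequality.
\item The case $(p, q) = (1, 2)$: We have $D_3(\cA \cup \cB) \leq \cost(01U \cup 1V) = D_1(\cA) + D_2(\cB)$.
\item The case $(p, q) = (1, 3)$: The tree $00U \cup W$ lies in $\sT_0(\cA \cup \cB)$.
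This holds by definition if $W = \langle s, 1 \rangle$, and if $W = 01U' \cup 1V'$, then $00U \cup W = 0(0U \cup 1U') \cup 1V'$.
Hence $D_4(\cA \cup \cB) \leq \cost(00U \cup W) = D_1(\cA) + D_3(\cB)$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{lem:theta}
There exists $\theta \in [0, 1]$ such that $D_p(\cS) = D_4(\cS) + h_p$ for $p = 1, 2, 3, 4$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
For $p \neq 3$, the identity holds for every $\theta$ because $\mu(\cS) = 1$.
Each of $D_3(\cS)$ and $D_4(\cS)$ is a minimum of finitely many affine functions of $\theta$, so $\theta \mapsto D_3(\cS) - D_4(\cS)$ is continuous.
By Lemma \ref{lem:subadd} (i), this function maps $[0, 1]$ into $[0, 1]$.
By the intermediate value theorem it has a fixed point, and there $D_3(\cS) = D_4(\cS) + \theta$.
\end{proof}

From here on, $\theta$ is as in Lemma \ref{lem:theta}, and $L^{\star} \coloneqq D_4(\cS)$.

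\begin{example}
Let $\cS = \{\mathrm{a}, \mathrm{b}\}$ with $\mu(\mathrm{a}) = 4/5$ and $\mu(\mathrm{b}) = 1/5$.
Then $D_3(\cS) = 6/5$ and $D_4(\cS) = \min\{1, (2 + 4\theta)/5\}$, which gives $\theta = 4/9$ and $L^{\star} = 34/45$.
The minimizing trees are $00\langle \mathrm{b}, 0 \rangle \cup \langle \mathrm{a}, 1 \rangle \in \sT_0(\cS)$ and $01\langle \mathrm{b}, 0 \rangle \cup 1\langle \mathrm{a}, 0 \rangle \in \sT_1(\cS)$.
\end{example}

\subsection{Packings}
\label{subsec:packing}

\begin{definition}
Let $\cP \subseteq \cC^2$ and $\cA \subseteq \cS$.
A family $(\pmb{w}_s, \cP_s)_{s \in \cA}$ with $\pmb{w}_s \in \cC^{\ast}$ and $\emptyset \neq \cP_s \subseteq \cC^2$ is a \emph{packing in $\cP$} if the sets $\pmb{w}_s \cP_s \cC^{\infty}$, $s \in \cA$, are pairwise disjoint subsets of $\cP\cC^{\infty}$.
\end{definition}

\begin{lemma}
\label{lem:code-packing}
If $F(f, \tau)$ is extendable and $2$-bit delay decodable, then for each $i \in [F]$ the set $\cP^2_{F, i}$ is non-empty and $(f_i(s), \cP^2_{F, \tau_i(s)})_{s \in \cS}$ is a packing in $\cP^2_{F, i}$.
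\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:code-packing}]
By extendability, from any table some input produces a bit, and from the table then reached some further input produces another bit.
Hence $\cP^2_{F, j} \neq \emptyset$ for all $j \in [F]$.

Let $s \in \cS$ and $\pmb{c} \in \cP^2_{F, \tau_i(s)}$.
By (\ref{eq:fstar}),
\begin{equation}
\label{eq:witness}
f^{\ast}_i(s\pmb{x}) \succeq f_i(s)\pmb{c} \quad \text{for some } \pmb{x} \in \cS^{+}.
\end{equation}
So the first two bits of $f_i(s)\pmb{c}$ form an element of $\cP^2_{F, i}$, which proves the required inclusion.

Suppose that disjointness fails.
Then $f_i(s)\pmb{c} \preceq f_i(s')\pmb{c}'$ for some $s \neq s'$, $\pmb{c} \in \cP^2_{F, \tau_i(s)}$, and $\pmb{c}' \in \cP^2_{F, \tau_i(s')}$.
Since $|\pmb{c}| = |\pmb{c}'|$, we have $f_i(s) \preceq f_i(s')$.
If $f_i(s) = f_i(s')$, then $\pmb{c} = \pmb{c}'$, contrary to Definition \ref{def:dec} (ii).
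If $f_i(s) \prec f_i(s')$, then (\ref{eq:witness}) for $s'$ and $\pmb{c}'$ shows $\pmb{c} \in \bar{\cP}^2_{F, i}(f_i(s))$, contrary to Definition \ref{def:dec} (i).
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:packing}
Every packing $(\pmb{w}_s, \cP_s)_{s \in \cA}$ in $\cP$ satisfies
\begin{equation}
\label{eq:packing}
\sum_{s \in \cA} \mu(s) \big(|\pmb{w}_s| + h_{|\cP_s|}\big) \geq D_{|\cP|}(\cA).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:packing}]
Write $\Sigma$ for the left-hand side of (\ref{eq:packing}).
We use induction on $\sum_{s \in \cA} (|\pmb{w}_s| + 1)$, for all $\cA$ and $\cP$ simultaneously.
Both sides are $0$ if $\cA = \emptyset$.
For $\cA \neq \emptyset$, there are two cases.
\begin{itemize}
\item The case where $\pmb{w}_s = \lambda$ for some $s \in \cA$:
Then $\cP_s \subseteq \cP$, and the other members of the family form a packing in $\cP \setminus \cP_s$.
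Therefore
\begin{equation}
\Sigma \by{A}{\geq} D_{|\cP_s|}(\{s\}) + D_{|\cP| - |\cP_s|}(\cA \setminus \{s\}) \by{B}{\geq} D_{|\cP|}(\cA),
\end{equation}
where (A) uses (\ref{eq:single}) and the induction hypothesis, and (B) uses Lemma \ref{lem:subadd} (ii).

\item The case where $\pmb{w}_s \neq \lambda$ for all $s \in \cA$:
For $b \in \cC$, put
\begin{equation}
\cA_b \coloneqq \{s \in \cA : \pmb{w}_s \succeq b\}, \qquad \cK_b \coloneqq \{c \in \cC : bc \in \cP\}.
\end{equation}
Then $\cA_0$ and $\cA_1$ partition $\cA$, and $|\cK_0| + |\cK_1| = |\cP|$.
For $s \in \cA_b$, the set $\pmb{w}_s \cP_s \cC^{\infty}$ lies in $b\cK_b\cC^{\infty}$.
Deleting the first bit, we see that $(\suff(\pmb{w}_s), \cP_s)_{s \in \cA_b}$ is a packing in $\cK_b\cC$, a subset of $\cC^2$ of size $2|\cK_b|$.
Therefore
\begin{equation}
\Sigma \by{A}{\geq} \sum_{b \in \cC} \big(\mu(\cA_b) + D_{2|\cK_b|}(\cA_b)\big)
\by{B}{=} \sum_{b \in \cC} D_{|\cK_b|}(\cA_b)
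\by{C}{\geq} D_{|\cP|}(\cA),
\end{equation}
where (A) uses the induction hypothesis, (B) uses (\ref{eq:double}), and (C) uses Lemma \ref{lem:subadd} (ii). \qedhere
\end{itemize}
\end{proof}

\begin{remark}
The bound (\ref{eq:packing}) sees the sets $\cP$ and $\cP_s$ only through their sizes.
In particular, it treats $\{01, 10\}$ and $\{10, 11\}$ alike, although no automorphism of the binary tree maps one to the other.
Sets of the first kind are the ones that \cite{HI-main} eliminates by alternating its dot operation and rotation.
Here they need no separate treatment.
\end{remark}

\subsection{Proof of $\sF_{\opt} \cap \sF_{\AIFV} \neq \emptyset$}
\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that $L(F) \geq L^{\star}$ for all $F \in \sF_0$ and that equality holds for some $F \in \sF_{\AIFV} \cap \sF_0$.

(Proof of the lower bound):
Let $F(f, \tau) \in \sF_0$, and put $H_i \coloneqq h_{|\cP^2_{F, i}|}$ for $i \in [F]$.
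For each $i$,
\begin{equation}
\label{eq:bellman}
\sum_{s \in \cS} \mu(s) \big(|f_i(s)| + H_{\tau_i(s)}\big) \by{A}{\geq} D_{|\cP^2_{F, i}|}(\cS) \by{B}{=} L^{\star} + H_i,
\end{equation}
where (A) uses Lemmas \ref{lem:code-packing} and \ref{lem:packing}, and (B) uses Lemma \ref{lem:theta}.
The left-hand side equals $L_i(F) + \sum_j Q_{i, j}(F) H_j$.
Multiply (\ref{eq:bellman}) by $\pi_i \geq 0$ and sum over $i$.
By (\ref{eq:stationary}), the result is
\begin{equation}
L(F) + \sum_{j \in [F]} \pi_j H_j \geq L^{\star} + \sum_{i \in [F]} \pi_i H_i,
\end{equation}
that is, $L(F) \geq L^{\star}$.

(Proof of attainment):
Choose $(f_0, \tau_0) \in \sT_0(\cS)$ and $(f_1, \tau_1) \in \sT_1(\cS)$ of minimum cost.
By Lemma \ref{lem:trees}, they form a code-tuple $F \in \sF_{\AIFV} \cap \sF_0$.
By Lemma \ref{lem:theta}, their costs are
\begin{equation}
L_0(F) + \theta Q_{0, 1}(F) = L^{\star}, \qquad L_1(F) + \theta Q_{1, 1}(F) = L^{\star} + \theta.
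\end{equation}
Adding these with the weights $\pi_0$ and $\pi_1$ and using (\ref{eq:stationary}), we get $L(F) + \theta\pi_1 = L^{\star} + \theta\pi_1$.
Hence $L(F) = L^{\star}$.
\end{proof}

\begin{remark}
\label{rem:infinite}
The derivation of (\ref{eq:bellman}) uses neither regularity nor the finiteness of $[F]$.
So let $F$ be extendable and $2$-bit delay decodable with an arbitrary index set; the table may, for instance, depend on the entire past.
Let $X_1, X_2, \ldots$ be the source symbols, and let $I_1 = i$ and $I_{r+1} = \tau_{I_r}(X_r)$.
Since $X_r$ is independent of $I_r$, the inequality (\ref{eq:bellman}) gives
$\mathbb{E}|f_{I_r}(X_r)| \geq L^{\star} + \mathbb{E}H_{I_r} - \mathbb{E}H_{I_{r+1}}$.
Summing over $r = 1, \ldots, n$ and using $0 \leq H_j \leq 2$, we obtain
\begin{equation}
\mathbb{E}\,|f^{\ast}_i(X_1 X_2 \ldots X_n)| \geq nL^{\star} - 2 \qquad \text{for all } n \geq 1.
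\end{equation}
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We gave a direct proof of the theorem of Hashimoto and Iwata that some AIFV code is optimal in $\sF_0$.
The minimum costs $D_p$ of AIFV code trees are subadditive, so they bound the cost of every packing, and hence of every code table, from below.
For a suitable penalty $\theta$, these bounds average to $L(F) \geq L^{\star}$, and the two minimizing trees attain equality.
The existence of an optimal code-tuple and the sufficiency of two code tables come out of the argument instead of being needed beforehand.

\appendix

\subsection{Proof of Lemma \ref{lem:trees}}
\label{app:trees}

\begin{proof}[Proof of Lemma \ref{lem:trees}]
We first show, by induction on $|\cA|$, that every $(g, t) \in \sT_0(\cA)$ has the following properties.
\begin{enumerate}[(a)]
\item If $s \neq s'$ and $g(s) \preceq g(s')$, then $g(s)00 \preceq g(s')$.
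\item $t(s) = 1$ if and only if the node $g(s)$ has a child.
\item Every node with exactly one child equals $g(s)$ or $g(s)0$ for some $s$.
\end{enumerate}
They are trivial for $\langle s, 0 \rangle$.
In $0U \cup 1V$, the root has two children and is not a codeword, and the subtrees below it are copies of $U$ and $V$, so (a)--(c) are inherited.
In $00U \cup \langle s, 1 \rangle$, the only nodes outside the copy of $U$ are $\lambda = g(s)$ and $0 = g(s)0$.
Moreover, $t(s) = 1$, the node $\lambda$ has a child, and all other codewords begin with $00$.
So (a)--(c) hold again.

Since $|\cS| \geq 2$, the tree $(f_1, \tau_1)$ has the form $01U \cup 1V$.
By the argument used for $0U \cup 1V$, it satisfies (a)--(c), except that (c) fails at the node $0$.
It also satisfies
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item Every codeword of $f_1$ begins with $01$ or $1$.
\end{enumerate}

(Proof of $F \in \sF_{\AIFV}$):
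In Definition \ref{def:aifv}, the conditions (i)--(iii) follow from (a), the condition (iv) from (b), the conditions (v) and (vi) from (d), and the condition (vii) from (c).

(Proof of regularity):
A longest codeword of $f_1$ has no child, so $Q_{1, 0}(F) > 0$ by (b).
The system (\ref{eq:stationary}) reduces to $\pi_0 Q_{0, 1}(F) = \pi_1 Q_{1, 0}(F)$ and $\pi_0 + \pi_1 = 1$, which therefore has exactly one solution.

(Proof of extendability):
Each $f_i$ is injective and $|\cS| \geq 2$, so each $f_i$ has a non-empty codeword.

(Proof of $2$-bit delay decodability):
Definition \ref{def:dec} (ii) holds by injectivity.
For Definition \ref{def:dec} (i), suppose $\bar{\cP}^2_{F, i}(f_i(s)) \neq \emptyset$.
Then this set is $\{00\}$ by (a), and $\tau_i(s) = 1$ by (b).
By (d), we have $00 \notin \cP^2_{F, 1}$, so the two sets are disjoint.
\end{proof}

\subsection{List of Notations}
\label{app:notation}

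\noindent
\begin{tabular}{lp{12.5cm}}
$\cP^k_{F, i}$, $\bar{\cP}^k_{F, i}(\pmb{b})$ & sets of possible next $k$ bits (Section \ref{sec:preliminary}).\\
$L_i(F)$, $L(F)$ & average codeword lengths of table $i$ and of $F$ (Section \ref{sec:preliminary}).\\
$Q_{i, j}(F)$, $\pi_i$ & transition and stationary probabilities (Section \ref{sec:preliminary}).\\
$\sF_0$, $\sF_{\opt}$, $\sF_{\AIFV}$ & admissible, optimal, and AIFV code-tuples (Section \ref{sec:optimality}).\\
$\langle s, j \rangle$, $\sT_0(\cA)$, $\sT_1(\cA)$ & one-symbol trees and the two classes of trees (Subsection \ref{subsec:trees}).\\
$D_p(\cA)$, $h_p$ & minimum costs and penalties (Subsection \ref{subsec:D}).\\
$\theta$, $L^{\star}$ & the value of $h_3$ given by Lemma \ref{lem:theta}, and $D_4(\cS)$ at that value.\\
\end{tabular}

\begin{thebibliography}{99}

\bibitem{Huffman}
D.~A. Huffman, ``A method for the construction of minimum-redundancy codes,'' \emph{Proc. IRE}, vol.~40, no.~9, pp.~1098--1101, 1952.

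\bibitem{McMillan}
B.~McMillan, ``Two inequalities implied by unique decipherability,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~4, pp.~115--116, 1956.

\bibitem{YTH}
H.~Yamamoto, M.~Tsuchihashi, and J.~Honda, ``Almost instantaneous fixed-to-variable length codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~12, pp.~6432--6443, 2015.

\bibitem{HI-1bit}
K.~Hashimoto and K.~Iwata, ``Optimality of Huffman code in the class of 1-bit delay decodable codes,'' arXiv:2209.08874, 2022.

\bibitem{HI-prop}
K.~Hashimoto and K.~Iwata, ``Properties of $k$-bit delay decodable codes,'' \emph{IEICE Trans. Fundamentals}, vol.~E107-A, no.~3, pp.~417--447, 2024.

\bibitem{HI-two}
K.~Hashimoto and K.~Iwata, ``On the optimality of binary AIFV codes with two code trees,'' in \emph{Proc. IEEE ISIT}, 2021.

\bibitem{HI-main}
K.~Hashimoto and K.~Iwata, ``The optimality of AIFV codes in the class of $2$-bit delay decodable codes,'' arXiv:2306.09671, 2023.

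\bibitem{HI-red}
K.~Hashimoto and K.~Iwata, ``Reduction of sufficient number of code tables of $k$-bit delay decodable codes,'' arXiv:2409.13287, 2024.

\bibitem{IY}
K.~Iwata and H.~Yamamoto, ``A dynamic programming algorithm to construct optimal code trees of AIFV codes,'' in \emph{Proc. ISITA}, 2016.

\bibitem{GH}
M.~Golin and E.~Harb, ``Polynomial time algorithms for constructing optimal binary AIFV-$2$ codes,'' arXiv:2001.11170, 2020.

\bibitem{SKM}
R.~Sugiura, Y.~Kamamoto, and T.~Moriya, ``General form of almost instantaneous fixed-to-variable-length codes,'' arXiv:2203.08437, 2022.

\bibitem{Puterman}
M.~L. Puterman, \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. New York: Wiley, 1994.

\end{thebibliography}

\end{document}
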